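\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}

\newcommand{\fk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\scr}{\mathscr}
\newcommand{\mbb}{\mathbb}
\newcommand{\wtd}{\widetilde}
\newcommand{\ovl}{\overline}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\id}{\mathbf 1}
\newcommand{\im}{\mathbf i}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\Sp}{{\widetilde{\mathbb S^1_+}}}
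\newcommand{\br}{\mathsf b}
\newcommand{\sM}{\mathsf M}
\numberwithin{equation}{section}

\title{Bisognano-Wichmann property for non-rigid categorical extensions and infinite index extensions of conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We prove the Bisognano-Wichmann theorem for the categorical extension of a M\"obius covariant net $\mc A$ on all covariant modules of positive energy, with no dualizability assumption. We deduce a modified Bisognano-Wichmann theorem for non-local extensions of arbitrary index, and we study its correction factor when the vacuum vector is unique. This factor is trivial on every dualizable submodule, whereas it can be prescribed arbitrarily on any module without dualizable submodules. As an application, a conformal net is completely rational if and only if all its conformal non-local extensions with unique vacuum have the Bisognano-Wichmann property.
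\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mc A$ be an irreducible M\"obius covariant net with vacuum module $\mc H_0$ and vacuum vector $\Omega$. The Bisognano-Wichmann (B-W) theorem \cite{BGL93,GF93} identifies the modular group of $(\mc A(I),\Omega)$ with the dilation group $\delta_I(-2\pi t)$, and the modular conjugation with a PCT operator. In \cite{Gui21b}, Gui extended this theorem to the charged fields $L(\xi,\wtd I)$ and $R(\xi,\wtd I)$ of the categorical extension of $\mc A$. For a \emph{dualizable} module $\mc H_i$ with standard coevaluations, he defined
\begin{align}
S_{\wtd I}\xi=L(\xi,\wtd I)^*\coev_{i,\ovl i}\Omega,\qquad F_{\wtd I}\xi=R(\xi,\wtd I)^*\coev_{\ovl i,i}\Omega,\label{eq:rigid}
\end{align}
and showed that their polar decompositions are given by dilations and a PCT operator. For the non-local extension defined by a $C^*$-Frobenius algebra $Q$, he showed that the modular group is $(\epsilon^*\epsilon)^{\im t}\delta_I(-2\pi t)$, where $\epsilon$ is the reflection operator of $Q$. The factor $\epsilon^*\epsilon$ is trivial when $Q$ is irreducible, which is a theorem of Longo and Rehren \cite[Prop. 3.5]{LR04}.

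These are finite index results, and infinite index is unavoidable outside rational theories. The recent literature has moved in that direction. The category of all modules of a conformal net is balanced \cite{MS26}. Conjugate modules and the Tomita-Takesaki theory of $\mc H_i\boxtimes\mc H_{\ovl i}$ are used in \cite{Gui26} to build boundary nets without vacuum. Infinite index extensions of discrete type are constructed in \cite{DG18,Xu26}. In this article we remove the finiteness assumption from both theorems of \cite{Gui21b}, and we find out how far the theorem of Longo and Rehren extends.

A non-dualizable module has no coevaluation, so \eqref{eq:rigid} has to be reinterpreted. We discard the vector $\coev_{i,\ovl i}\Omega$ and retain the family of antilinear operators that it defines. The formal properties of this family are taken as the definition of \textbf{dualizing data} (Definition \ref{df:data}). Each dualizing data has an $F$ operator, and we call it \textbf{standard} if its $S$ and $F$ operators have the same absolute value. For dualizable modules one recovers the usual notions.

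\begin{thm}[Categorical B-W theorem]\label{thm:A}
Every M\"obius covariant module $\mc H_i$ of positive energy has standard dualizing data $(\mc H_{\ovl i},S)$, unique up to a unique unitary. We have
\begin{align*}
(S_{\wtd I}^*S_{\wtd I})^{\im t}=\delta_I(-2\pi t),\qquad F_{\wtd I}=\varrho(2\pi)S_{\wtd I},
\end{align*}
where $\varrho$ is the rotation group, and the phase of $S_\Sp$ is a PCT operator for the categorical extension. Fusion preserves positive energy, and $S$ reverses the order of fusion. If a covariant module does not have positive energy, the first formula fails for all dualizing data.
\end{thm}

If $\mc A$ is a conformal (i.e. diffeomorphism covariant) net, Theorem \ref{thm:A} applies to \emph{every} $\mc A$-module. The Tomita operators of a non-local extension form dualizing data, possibly non-standard. Comparing them with the standard one gives:

\begin{thm}[Modified non-local B-W theorem]\label{thm:B}
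Let $\mc B$ be any non-local extension of $\mc A$, acting on $\mc H_a$, with modular operators $D_{\wtd I}$. There is a unique positive nonsingular operator $h$, affiliated with the endomorphism algebra of $\mc H_a$, such that
\begin{align*}
D_{\wtd I}^{\im t}=h^{\im t}\delta_I(-2\pi t)\qquad\text{for all }\wtd I\text{ and }t.
\end{align*}
The modular conjugation of $\mc B(\Sp)$ is a PCT operator for $\mc B$ and its clockwise dual net.
\end{thm}

We call $h$ the \textbf{modular defect} of $\mc B$, and say that $\mc B$ has the \textbf{B-W property} if $h=1$. Our main result on non-local extensions is the following dichotomy.

\begin{thm}\label{thm:C}
(a) If $\mc B$ has unique vacuum, then $h=1$ on every dualizable submodule of $\mc H_a$. In particular, $\mc B$ has the B-W property if $\mc H_a$ is a (possibly infinite) direct sum of dualizable modules.

(b) Let $\mc H_i$ be a positive energy module with no nonzero dualizable submodule, and let $h_0$ be any positive nonsingular operator affiliated with its endomorphism algebra. Then there is a non-local extension with unique vacuum such that $\mc H_i\subset\mc H_a$ and $h$ restricts to $h_0$ on $\mc H_i$.
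\end{thm}

For a conformal net, call an extension \textbf{conformal} if the M\"obius group acts on $\mc H_a$ through the stress-energy tensor of $\mc A$ (see Section \ref{sec:back}).

\begin{thm}\label{thm:D}
A conformal net is completely rational if and only if all its conformal non-local extensions with unique vacuum have the B-W property.
\end{thm}

Let us compare these theorems with earlier work.
\begin{itemize}
\item Longo \cite{Lon97} and Bertozzini-Conti-Longo \cite{BCL98} attached a weight and an operator-valued weight to a covariant sector of any index. This is our starting point in Proposition \ref{pp:core}. They also proved that positive energy is stable under composition for strongly additive nets. We do not need strong additivity. The PCT formula (Proposition \ref{pp:PCT}) is formal, and we claim no novelty for it; compare \cite{Gui26}.
\item The existence of a one-parameter group $h^{\im t}$ in Theorem \ref{thm:B} comes from Borchers' theorem, as in \cite{ALR01,LR04}. The new information on $h$ is in Theorem \ref{thm:C}.
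\item Theorem \ref{thm:C}(a) extends the theorem of Longo and Rehren to all discrete extensions with unique vacuum, such as those of \cite{Xu26}. In the language of \cite{JP19}, it says that the associated connected $W^*$-algebra object is tracial. This is false over general $C^*$-tensor categories, and the braiding is essential in our proof. It is an analogue of the theorem of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS81} on ergodic actions of compact groups.
\item Theorem \ref{thm:C}(b) uses a full Fock space. The model is Shlyakhtenko's free Araki-Woods and operator-valued semicircular systems \cite{Shl97,Shl99}; nets on the scalar full Fock space appear in \cite{ALR01}. Theorem \ref{thm:A} is what makes the vacuum separating.
\item We do not settle the question of \cite{BCL98} whether an irreducible covariant module of a net that is only M\"obius covariant must have positive energy.
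\end{itemize}

Section \ref{sec:back} collects the results that we quote. In Section \ref{sec:mod} we construct the operators $S_{\wtd I}$, and in Section \ref{sec:BW} we classify dualizing data and prove Theorem \ref{thm:A}. Section \ref{sec:nonlocal} contains Theorems \ref{thm:B} and \ref{thm:C}(b). Theorem \ref{thm:C}(a) is proved in Section \ref{sec:discrete}, and Theorem \ref{thm:D} in Section \ref{sec:rational}.

\section{Backgrounds}\label{sec:back}

We follow the conventions of \cite{Gui21b}. Hilbert spaces are separable, and inner products are antilinear in the second variable. We assume $\mc A(I)\neq\mbb C$, so that each $\mc A(I)$ is a type III factor and $\mc A(I)'=\mc A(I')$.

Let $G$ be the universal cover of $\mathrm{PSU}(1,1)$. An arg-valued interval $\wtd I$ is a lift of an interval $I$ to the universal cover of $\mbb S^1$, and $\wtd I'$ is the adjacent lift of $I'$ on its clockwise side. The group $G$ acts transitively on arg-valued intervals. The stabilizer of $\wtd I$ is the dilation group $\delta_I$, and $\delta_{I'}(t)=\delta_I(-t)$. Let $\Sp$ be the upper semi-circle with arguments in $(0,\pi)$, let $\delta$ be its dilation group, and let $\fk r$ be the reflection $z\mapsto\ovl z$. Then $(\Sp)'=\fk r\Sp=\varrho(-\pi)\Sp$, and $\fk r$ commutes with $\delta$ and inverts $\varrho$. The two translation groups $\tau_\pm$ generate $G$ and satisfy
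\begin{align*}
\delta(s)\tau_\pm(a)\delta(-s)=\tau_\pm(e^{\pm s}a),\qquad \fk r\tau_\pm(a)\fk r=\tau_\pm(-a),\qquad \tau_\pm(\pm a)\Sp\subset\Sp\quad(a\geq0).
\end{align*}
(See \cite[Lemma 6.1]{Gui21b}.) A unitary representation of $G$ has \textbf{positive energy} if the generator of $\varrho$, equivalently of $\tau_\pm$, is positive. In any unitary representation of $G$ we \emph{define} $\Delta_I$ by
\begin{align*}
\Delta_I^{\im t}=\delta_I(-2\pi t).
\end{align*}

On $\mc H_0$ this is the modular operator of $(\mc A(I),\Omega)$. Let $\fk J_I$ be the modular conjugation, let $\Theta=\fk J_{\mbb S^1_+}$, and let $\sigma_t=\Ad\Delta_I^{\im t}$. If $x\in\mc A(I)$ is entire for $\sigma$, set
\begin{align*}
x^\flat=\fk J_I\sigma_{-\im/2}(x)\fk J_I\in\mc A(I'),\qquad\text{so that}\qquad x^\flat\Omega=x^*\Omega.
\end{align*}
The operators $x^\flat$ form a strongly dense $*$-subalgebra of $\mc A(I')$.

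A \textbf{covariant module} is an $\mc A$-module $(\mc H_i,\pi_i)$ together with a continuous unitary representation of $G$ satisfying $g\pi_{i,I}(x)g^{-1}=\pi_{i,gI}(gxg^{-1})$. We usually omit $\pi_i$. \textbf{Morphisms} and \textbf{submodules} are required to respect both $\mc A$ and $G$, and $\End(\mc H_i)$ is the von Neumann algebra of endomorphisms. The operator $\vartheta=\varrho(2\pi)$ is a unitary endomorphism, and it commutes with all morphisms.

If $\mc A$ is conformal, every module has a canonical covariance, namely the unique one with values in the von Neumann algebra generated by $\pi_i(\mc A)$ \cite{AFK04,Hen19}. It has positive energy \cite{Wei06}, it is respected by all $\mc A$-homomorphisms, and it is compatible with fusion \cite{Gui21a}.

A covariant module is \textbf{dualizable} if it is so as an $\mc A$-module. Such a module is a finite direct sum of irreducible ones, and its covariance is unique and has positive energy. These modules form a rigid $C^*$-tensor category with unitary braiding, in which every $\mc A$-homomorphism is a morphism; see \cite{GL96,BCL98} and \cite[Sec. 3]{Gui21b}.

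\begin{lm}\label{lm:inv}
A vector $\zeta$ of a covariant module $\mc H_i$ that is fixed by $\delta_I$ is fixed by $G$, and equals $c\Omega$ for a morphism $c:\mc H_0\to\mc H_i$.
\end{lm}
\begin{proof}
We may assume $\delta_I=\delta$. Then $\|\tau_\pm(a)\zeta-\zeta\|=\|\tau_\pm(e^{\pm s}a)\zeta-\zeta\|$ for all $s$, so $\zeta$ is fixed by $\tau_\pm$ and hence by $G$. Applied to $\mc H_0$, this shows that dilations act ergodically on each $\mc A(J)$. Thus the invariant normal functional $\bk{\,\cdot\,\zeta|\zeta}$ on $\mc A(J)$ is a multiple of the vacuum state, and $x\Omega\mapsto x\zeta$ ($x\in\mc A(J)$) is bounded. By density, this operator does not change when $J$ is enlarged, so it is independent of $J$. It is the required morphism.
\end{proof}

Let $\mc H_i(I)=\Hom_{\mc A(I')}(\mc H_0,\mc H_i)\Omega$, a dense subspace of $\mc H_i$. For $\xi\in\mc H_i(I)$, let $Z(\xi,I)$ be the $\mc A(I')$-homomorphism sending $\Omega$ to $\xi$. The \textbf{categorical extension} of $\mc A$ consists of bounded $\mc A(I')$-homomorphisms
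\begin{align*}
L(\xi,\wtd I):\mc H_k\to\mc H_i\boxtimes\mc H_k,\qquad R(\xi,\wtd I):\mc H_k\to\mc H_k\boxtimes\mc H_i.
\end{align*}
We omit the interval when it is clear. The following hold for arbitrary modules, together with their mirror images for $R$ \cite{Gui21a}, \cite[Sec. 2]{Gui21b}.
\begin{itemize}
\item[(E1)] $L(\xi,\wtd I)$ is unchanged when $\wtd I$ is enlarged, and $(f_1\otimes f_2)L(\xi)=L(f_1\xi)f_2$ for $\mc A$-homomorphisms $f_1,f_2$.
\item[(E2)] $L(\xi)|_{\mc H_0}=Z(\xi)$, and $L(x\Omega)=x$ for $x\in\mc A(I)$. The vectors $L(\xi)\eta$ are total in $\mc H_i\boxtimes\mc H_k$.
\item[(E3)] $R(\eta,\wtd I')$ commutes with $L(\xi,\wtd I)$ on $\mc H_k$ and with $L(\xi,\wtd I)^*$ on $\mc H_i\boxtimes\mc H_k$. In particular, $L(\xi,\wtd I)\eta=R(\eta,\wtd I')\xi$ for $\eta\in\mc H_j(I')$.
\item[(E4)] $R(\xi,\wtd I)=\br L(\xi,\wtd I)$, where $\br$ is the unitary braiding.
\item[(E5)] $L(\xi)L(\eta)=L(L(\xi)\eta)$ and $L(\xi)^*L(\zeta)=L(L(\xi)^*\zeta)$ for vectors localized in the same $\wtd I$. In particular, $L(\xi_2)^*L(\xi_1)=\pi_k(Z(\xi_2)^*Z(\xi_1))$.
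\item[(E6)] For covariant modules, $gL(\xi,\wtd I)\eta=L(g\xi,g\wtd I)g\eta$ makes $\mc H_i\boxtimes\mc H_k$ covariant.
\end{itemize}
Property (E6) is proved in \cite[Sec. B]{Gui21b}, where the construction of this representation does not use dualizability. Its mirror image follows from (E3), so $\br$ is a morphism. By (E3), $\xi$ may be restricted to any dense subspace of $\mc H_i(I)$ in the totality statement of (E2).

Finally, we quote four facts from modular theory.
\begin{itemize}
\item[(M1)] (Borchers \cite{Bor92}; in this form \cite{Lon08}.) Let $V$ be a standard real subspace in a positive energy representation of $G$, with modular data $\Delta_V,J_V$. If $\tau_\pm(\pm a)V\subset V$ for $a\geq0$, then $\Delta_V^{\im t}g\Delta_V^{-\im t}=\delta(-2\pi t)g\delta(2\pi t)$ and $J_VgJ_V=\fk rg\fk r$ for $g\in\tau_\pm$, and hence for all $g\in G$.
\item[(M2)] (\cite[Prop. 2.4]{BCL98}.) For a unitary representation of $G$ and $\Delta=\Delta_{\mbb S^1_+}$, the following are equivalent: the energy is positive; $\tau_+(-a)\Delta^{1/2}\subset\Delta^{1/2}\tau_+(a)$ for $a>0$; $\tau_+(a)$ maps $\Dom(\Delta^{1/2})$ into itself for $a>0$.
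\item[(M3)] (\cite{Con80}, \cite[Sec. IX.3]{Tak03}.) Let $\omega'$ be a faithful normal state on $\mc M'$, and let $\Lambda$ be positive and nonsingular with $\Ad\Lambda^{\im t}=\sigma^{\omega'}_{-t}$ on $\mc M'$. Then $\Lambda=d\psi/d\omega'$ for a normal faithful semifinite (n.f.s.) weight $\psi$ on $\mc M$, and $\sigma^\psi_t=\Ad\Lambda^{\im t}$. If $\xi$ is $\omega'$-bounded with operator $Z(\xi)$ and $\psi(Z(\xi)Z(\xi)^*)$ is finite, then $\xi\in\Dom(\Lambda^{1/2})$ and this number is $\|\Lambda^{1/2}\xi\|^2$.
\item[(M4)] (\cite{Haa79}.) If $\psi,\omega$ are n.f.s. weights on $\mc M\supset\mc N$ with $\sigma^\psi|_{\mc N}=\sigma^\omega$, then $\psi=\omega\circ\mc E$ for an n.f.s. operator-valued weight $\mc E:\mc M\to\mc N$.
\end{itemize}
We also use that a dense $\Lambda^{\im t}$-invariant subspace of $\Dom(\Lambda^{1/2})$ is a core for $\Lambda^{1/2}$.

\section{Categorical modular operators without rigidity}\label{sec:mod}

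Let $\mc H_i$ be a covariant module. Its \textbf{conjugate} $\mc H_{\ovl i}$ is the conjugate Hilbert space, with canonical antiunitary $\Theta:\mc H_i\to\mc H_{\ovl i}$, and with $\mc A$ and $G$ acting so that
\begin{align}
\Theta\pi_{i,I}(x)\Theta=\pi_{\ovl i,\fk rI}(\Theta x\Theta),\qquad \Theta g\Theta=\fk rg\fk r.\label{eq:conj}
\end{align}
Here the conjugate of $\mc H_{\ovl i}$ is $\mc H_i$, so $\Theta^2=\id$, and $\mc H_{\ovl0}=\mc H_0$. Conjugation preserves positive energy. For a morphism $f$, or an operator affiliated with $\End(\mc H_i)$, write $\ovl f=\Theta f\Theta$. Note that $\Theta\mc H_i(I)=\mc H_{\ovl i}(\fk rI)$ and $Z(\Theta\xi,\fk rI)=\Theta Z(\xi,I)\Theta$.

\begin{pp}\label{pp:PCT}
There is a unique identification of covariant modules $\mc H_{\ovl{i\boxtimes j}}=\mc H_{\ovl j}\boxtimes\mc H_{\ovl i}$ under which, for all $\wtd I$ and $\xi\in\mc H_i(I)$,
\begin{align}
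\Theta L(\xi,\wtd I)\Theta=R(\Theta\xi,\fk r\wtd I).\label{eq:PCT}
\end{align}
\end{pp}
\begin{proof}
By (E2), (E5) and \eqref{eq:conj}, the map $L(\xi,\wtd I)\eta\mapsto R(\Theta\xi,\fk r\wtd I)\Theta\eta$ extends to an antiunitary. By (E1) it does not change when $\wtd I$ is enlarged, so it is independent of $\wtd I$. It satisfies the first relation of \eqref{eq:conj} for $x\in\mc A(I')$, with $I$ arbitrary, and the second by (E6).
\end{proof}

For $\wtd I=g\Sp$ we define, in the manner of modular localization \cite{BGL02},
\begin{align*}
\fk J_{\wtd I}=g\Theta g^{-1},\qquad S_{\wtd I}=\fk J_{\wtd I}\Delta_I^{1/2}:\mc H_i\to\mc H_{\ovl i}.
\end{align*}
These do not depend on the choice of $g$. From \eqref{eq:conj} we get $\fk J_{\wtd I}\Delta_I\fk J_{\wtd I}=\Delta_I^{-1}=\Delta_{I'}$ and $\fk J_{\wtd I}=\vartheta\fk J_{\wtd I'}$. Hence
\begin{align}
gS_{\wtd I}g^{-1}=S_{g\wtd I},\qquad S_{\wtd I}^{-1}=S_{\wtd I},\qquad S_{\wtd I}^*=\vartheta S_{\wtd I'},\qquad S_{\wtd I}f\supset\ovl fS_{\wtd I},\qquad S_{\wtd I}x\supset x^\flat S_{\wtd I}\label{eq:S}
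\end{align}
for every morphism $f$ and every entire $x\in\mc A(I)$. Our task is to relate these operators to the charged fields.

\begin{lm}\label{lm:iso}
$\mc H_i$ has positive energy if and only if $S_{\wtd I}\subset S_{\wtd J}$ on $\mc H_i$ whenever $\wtd I\subset\wtd J$.
\end{lm}
\begin{proof}
For $\wtd J=\Sp$ and $\wtd I=\tau_+(a)\wtd J$, the inclusion $S_{\wtd I}\subset S_{\wtd J}$ is the second condition of (M2). This proves the ``if'' part. By covariance, it also proves the ``only if'' part when $\wtd I,\wtd J$ share their anticlockwise endpoint. If they share the other endpoint, apply this to $\wtd J'\subset\wtd I'$ and $\mc H_{\ovl i}$, and take adjoints. Any inclusion is a composition of these two kinds.
\end{proof}

Define
\begin{align*}
\mc D_i(I)=\{\xi\in\mc H_i(I)\cap\Dom(S_{\wtd I}):S_{\wtd I}\xi\in\mc H_{\ovl i}(I)\}.
\end{align*}
In the dualizable case this is all of $\mc H_i(I)$. In general we have:

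\begin{pp}\label{pp:core}
$\mc D_i(I)$ is a core for $S_{\wtd I}$.
\end{pp}
\begin{proof}
Since $\mc D_i(I)$ is $\Delta_I^{\im t}$-invariant, it suffices to show that it is dense. Let $\mc M=\pi_i(\mc A(I'))'$, and let $\omega,\omega'$ be the vacuum states of $\mc A(I),\mc A(I')$. By (M3), $\Delta_I=d\psi/d\omega'$ for an n.f.s. weight $\psi$ on $\mc M$. Its modular group restricts to $\sigma$ on $\mc A(I)$, so $\psi=\omega\circ\mc E$ by (M4).

Let $\xi=X\xi_0$, where $\xi_0\in\mc H_i(I)$ and $X\in\mc M$ is such that $\mc E(XX^*)$ is bounded. Such vectors are total because $\mc E$ is semifinite. Moreover $\xi\in\mc H_i(I)$, and $\mc E(Z(\xi)Z(\xi)^*)\leq C$ for some constant $C$. By (M3), $\xi\in\Dom(S_{\wtd I})$, and for entire $x\in\mc A(I)$,
\begin{align*}
\|x^\flat S_{\wtd I}\xi\|^2=\|\Delta_I^{1/2}x\xi\|^2=\omega\big(x\,\mc E(Z(\xi)Z(\xi)^*)\,x^*\big)\leq C\|x^*\Omega\|^2=C\|x^\flat\Omega\|^2.
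\end{align*}
By Kaplansky's density theorem, $\|yS_{\wtd I}\xi\|^2\leq C\|y\Omega\|^2$ for all $y\in\mc A(I')$. This means that $S_{\wtd I}\xi\in\mc H_{\ovl i}(I)$.
\end{proof}

\begin{pp}\label{pp:fusion}
If $\xi\in\mc D_i(I)$ and $\eta\in\mc D_j(I)$, then $L(\xi,\wtd I)\eta\in\mc D_{i\boxtimes j}(I)$ and
\begin{align}
S_{\wtd I}L(\xi,\wtd I)\eta=L(S_{\wtd I}\eta,\wtd I)S_{\wtd I}\xi.\label{eq:anti}
\end{align}
If $\mc H_i$ and $\mc H_j$ have positive energy, so does $\mc H_i\boxtimes\mc H_j$.
\end{pp}
\begin{proof}
We may take $\wtd I=\Sp$, so that $\fk r\wtd I=\wtd I'$. Write $S,\Delta$ for $S_{\wtd I},\Delta_I$. Let $\xi_n=\sqrt{n/\pi}\int e^{-nt^2}\Delta^{\im t}\xi\,dt$. By (E6), $L(\xi_n)$ is the corresponding smoothing of $L(\xi)$. It is therefore entire for $\Ad\Delta^{\im t}$, we have $\Delta^{1/2}\xi_n\in\mc H_i(I)$, and $\Delta^{1/2}L(\xi_n)\supset L(\Delta^{1/2}\xi_n)\Delta^{1/2}$. By \eqref{eq:PCT} and (E3),
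\begin{align*}
SL(\xi_n,\wtd I)\eta=R(S\xi_n,\wtd I')S\eta=L(S\eta,\wtd I)S\xi_n.
\end{align*}
As $n\to\infty$, $L(\xi_n)\to L(\xi)$ strongly and $S\xi_n\to S\xi$. Since $S$ is closed, \eqref{eq:anti} follows, and its right hand side lies in $(\mc H_{\ovl j}\boxtimes\mc H_{\ovl i})(I)$.

The vectors $L(\xi,\wtd I)\eta$ span a dense $\Delta^{\im t}$-invariant subspace, hence a core for $S_{\wtd I}$. Suppose that $\mc H_i,\mc H_j$ have positive energy and $\wtd I\subset\wtd J$. By Lemma \ref{lm:iso}, (E1) and \eqref{eq:anti}, $S_{\wtd J}$ agrees with $S_{\wtd I}$ on this core. So $S_{\wtd I}\subset S_{\wtd J}$ on $\mc H_i\boxtimes\mc H_j$, and Lemma \ref{lm:iso} applies again.
\end{proof}

\section{Categorical Bisognano-Wichmann theorem}\label{sec:BW}

\begin{df}\label{df:data}
Let $\mc H_i,\mc H_j$ be covariant modules. A \textbf{generalized coevaluation} is a family $T$ of closed densely defined antilinear operators $T_{\wtd I}:\mc H_i\to\mc H_j$ with the following properties.\\
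(a) (Covariance) $gT_{\wtd I}g^{-1}=T_{g\wtd I}$.\\
(b) (Isotony) $T_{\wtd I}\subset T_{\wtd J}$ if $\wtd I\subset\wtd J$.\\
(c) ($\mc A$-linearity) $T_{\wtd I}$ has a core contained in
\begin{align*}
\mc D(T_{\wtd I})=\{\xi\in\mc H_i(I)\cap\Dom(T_{\wtd I}):T_{\wtd I}\xi\in\mc H_j(I)\},
\end{align*}
and for $\xi$ in this core and $x\in\mc A(I)$ we have $x\xi\in\Dom(T_{\wtd I})$ and
\begin{align}
T_{\wtd I}x\xi=Z(T_{\wtd I}\xi,I)x^*\Omega.\label{eq:lin}
\end{align}
We call $(\mc H_j,T)$ \textbf{dualizing data} for $\mc H_i$ if, in addition, $\mc H_j$ has positive energy and each $T_{\wtd I}$ is injective with dense range. We then set $F^T_{\wtd I'}=(T_{\wtd I}^{-1})^*$, and say that $T$ is \textbf{standard} if $|F^T_{\wtd I}|=|T_{\wtd I}|$ for all $\wtd I$.
\end{df}

Any morphism $c:\mc H_0\to\mc H_i\boxtimes\mc H_j$ gives an example, namely the closure $T^c_{\wtd I}$ of
\begin{align*}
\xi\in\mc H_i(I)\mapsto L(\xi,\wtd I)^*c\,\Omega.
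\end{align*}
Indeed, (E3) gives
\begin{align}
\bk{\eta|T^c_{\wtd I}\xi}=\bk{\xi|R(\eta,\wtd I')^*c\,\Omega}\qquad(\eta\in\mc H_j(I')),\label{eq:adj}
\end{align}
so this map is closable. Properties (a) and (b) follow from (E6) and (E1), and (c) follows from $Z(T^c_{\wtd I}\xi)=L(\xi)^*c$.

\begin{lm}\label{lm:lin}
Assume that $\mc D(T_{\wtd I})$ is a core for $T_{\wtd I}$. Then (c) is equivalent to
\begin{align}
T_{\wtd I}x\supset x^\flat T_{\wtd I}\qquad\text{for all entire }x\in\mc A(I),\label{eq:lin2}
\end{align}
and it implies \eqref{eq:lin} for all $\xi\in\mc D(T_{\wtd I})$. If moreover $\eta\in\mc H_j(I')\cap\Dom(T_{\wtd I}^*)$ and $T_{\wtd I}^*\eta\in\mc H_i(I')$, then for all $\xi\in\mc D(T_{\wtd I})$,
\begin{align}
Z(T_{\wtd I}\xi,I)^*\eta=Z(T_{\wtd I}^*\eta,I')^*\xi.\label{eq:cross}
\end{align}
\end{lm}
In the dualizable case, both sides of \eqref{eq:cross} are the evaluation applied to a fusion of $\xi$ and $\eta$. This identity is our substitute for the conjugate equations.
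\begin{proof}
Write $T=T_{\wtd I}$. For entire $x$, the right hand side of \eqref{eq:lin} is $x^\flat T\xi$. So (c) gives \eqref{eq:lin2} by closure. Conversely, \eqref{eq:lin2} gives \eqref{eq:lin} for all $\xi\in\mc D(T)$ and entire $x$, and then for all $x$ by strong$*$ approximation. Finally, for $x\in\mc A(I)$,
\begin{align*}
\bk{Z(T\xi,I)^*\eta|x^*\Omega}=\bk{\eta|Tx\xi}=\bk{\xi|x^*T^*\eta}=\bk{Z(T^*\eta,I')^*\xi|x^*\Omega}.&\qedhere
\end{align*}
\end{proof}

Products of strongly commuting positive operators are understood to be closed.

\begin{thm}\label{thm:class}
Let $\mc H_i,\mc H_j$ have positive energy. Every generalized coevaluation $T:\mc H_i\to\mc H_j$ is uniquely of the form
\begin{align}
T_{\wtd I}=u\fk J_{\wtd I}(h\Delta_I)^{1/2},\label{eq:class}
\end{align}
where $h\geq0$ is self-adjoint and affiliated with $\End(\mc H_i)$, and $u:\mc H_{\ovl i}\to\mc H_j$ is a partially isometric morphism whose initial projection is the support of $\ovl h$. Formula \eqref{eq:class} defines dualizing data precisely when $h$ is nonsingular and $u$ is unitary. In that case,
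\begin{align}
F^T_{\wtd I}=\vartheta u\fk J_{\wtd I}(h^{-1}\Delta_I)^{1/2}.\label{eq:F}
\end{align}
\end{thm}

\begin{proof}
Step 1. We reduce to the case of injective operators with dense range. Let $\mc K$ be either the kernel or the closure of the range of $T_\Sp$. By (a) and (b), $\tau_\pm(\pm a)\mc K\subset\mc K$ for $a\geq0$. For $\xi\in\mc K$ and $\eta\perp\mc K$, the function $a\mapsto\bk{\tau_\pm(a)\xi|\eta}$ is the boundary value of a bounded holomorphic function on a half-plane, and it vanishes on a half-line. So it vanishes identically. Hence $\mc K$ is $G$-invariant, and is the same for all $\wtd I$. By \eqref{eq:lin2} it is also $\mc A$-invariant. We may now restrict $T$ to the orthogonal complement of the kernel and to the closure of the range. This preserves (a), (b) and \eqref{eq:lin2}, which are all that we use below.

Step 2. Let $T_+=T_\Sp=J\Lambda^{1/2}$ be the polar decomposition, and let $I=\mbb S^1_+$. The graph of $T_+$ is a standard subspace of $\mc H_i\oplus\mc H_j$, with Tomita operator $\xi\oplus\eta\mapsto T_+^{-1}\eta\oplus T_+\xi$. By (a) and (b), it satisfies the hypothesis of (M1). Thus
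\begin{align*}
\Lambda^{\im t}g\Lambda^{-\im t}=\Delta_I^{\im t}g\Delta_I^{-\im t},\qquad JgJ^{-1}=\fk rg\fk r\qquad(g\in G).
\end{align*}
In particular, $\Lambda^{\im t}$ commutes with $\Delta_I^{\im s}$. So $\Delta_I^{-\im t}\Lambda^{\im t}$ is a one-parameter group $h^{\im t}$, and it commutes with $G$. The unitary $u=J\Theta$ intertwines $G$ as well. Now \eqref{eq:class} holds for $\Sp$, and by covariance for all $\wtd I$.

Step 3. We show that $h$ and $u$ respect $\mc A$. Let $x\in\mc A(I)$ be entire, and put $w=\sigma_{-\im}(x)^*$. Then $(w^\flat)^*=x^\flat$, so the adjoint of \eqref{eq:lin2} for $w$ reads $T_+^*x^\flat\supset\sigma_{-\im}(x)T_+^*$. Combining this with \eqref{eq:lin2} for $x$, we get $\Lambda x\supset\sigma_{-\im}(x)\Lambda$. For $\xi,\eta$ in a compact spectral subspace of $\log\Lambda$, the entire function
\begin{align*}
z\mapsto\bk{\sigma_z(x)\Lambda^{\im z}\xi|\Lambda^{\im\ovl z}\eta}
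\end{align*}
therefore has period $\im$. It is bounded on horizontal strips, hence constant. Thus $\Ad\Lambda^{\im t}=\sigma_t$ on $\mc A(I)$, and $h^{\im t}$ commutes with $\mc A(I)$. It follows that $\fk J_{\Sp}(h\Delta_I)^{1/2}$ also satisfies \eqref{eq:lin2}. Since its range is dense, $u$ intertwines every $x^\flat$, and hence $\mc A(I')$. By covariance, $h^{\im t}$ and $u$ are morphisms. Uniqueness is that of the polar decomposition.

Step 4. If $T$ is dualizing data, then clearly $h$ is nonsingular and $u$ is unitary. Conversely, let such $h,u$ be given. Write $\mc H_i$ as a direct sum of spectral subspaces of $h$ on which $h$ and $h^{-1}$ are bounded. On each summand, \eqref{eq:class} equals $uS_{\wtd I}h^{1/2}$. It satisfies (a), (b), (c) by \eqref{eq:S}, Proposition \ref{pp:core} and Lemmas \ref{lm:iso} and \ref{lm:lin}. These properties pass to direct sums. Finally, $(T_{\wtd I}^{-1})^*=u\fk J_{\wtd I}(h\Delta_I)^{-1/2}$, which gives \eqref{eq:F}.
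\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:class} and \eqref{eq:F}, dualizing data is standard if and only if $h=1$, that is, $T=uS$ for a unique unitary morphism $u$. For $T=S$ we have $S_{\wtd I}^*S_{\wtd I}=\Delta_I$ and $F_{\wtd I}=\vartheta S_{\wtd I}$. The phase of $S_\Sp$ is $\Theta$, which is a PCT operator by \eqref{eq:conj} and \eqref{eq:PCT}. The statements on fusion are Proposition \ref{pp:fusion}. Lastly, suppose that dualizing data $T$ for some covariant module satisfies $T_{\wtd I}^*T_{\wtd I}=\Delta_I$. Then (a) and (b) give the third condition of (M2), so this module has positive energy.
\end{proof}

\begin{rem}\label{rem:rigid}
Let $\mc H_i$ be dualizable. By \cite[Thm. 6.3, Cor. 6.5]{Gui21b}, its dual object is identified with our $\mc H_{\ovl i}$ in such a way that the closures of the operators \eqref{eq:rigid} are our $S_{\wtd I}$ and $F_{\wtd I}$. In particular, the conjugate of a dualizable module is dualizable.
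\end{rem}

The next proposition shows that a bounded coevaluation can only come from dualizable submodules.

\begin{pp}\label{pp:mixing}
Let $\mc H_i,\mc H_j$ have positive energy. If $\mc H_i\boxtimes\mc H_j$ has a nonzero $G$-invariant vector, then $\mc H_i$ has a nonzero dualizable submodule.
\end{pp}
\begin{proof}
By Lemma \ref{lm:inv}, there is a nonzero morphism $c:\mc H_0\to\mc H_i\boxtimes\mc H_j$. By (E2), $T^c\neq0$. Write $T^c$ as in \eqref{eq:class}. Choose $n$ such that the spectral projection $p$ of $h$ for $[1/n,n]$ is nonzero, and set $\mc H_p=p\mc H_i$. For $\xi\in\mc H_p(I)$ we have $\xi\in\Dom(S_{\wtd I})$ and $T^c_{\wtd I}\xi=u\ovl h^{1/2}S_{\wtd I}\xi$. Define a morphism
\begin{align*}
c_1=(p\otimes\ovl h^{-1/2}\ovl pu^*)c:\mc H_0\to\mc H_p\boxtimes\mc H_{\ovl p}.
\end{align*}
By (E1), $L(\xi,\wtd I)^*c_1\Omega=S_{\wtd I}\xi$ for all $\xi\in\mc H_p(I)$.

Since $\mc H_p(I)$ is a core for $S_{\wtd I}$, \eqref{eq:adj} shows that $R(\eta,\wtd I')^*c_1\Omega=S_{\wtd I}^*\eta=\vartheta S_{\wtd I'}\eta$ for $\eta\in\mc H_{\ovl p}(I')$. By (E4), the morphism $c_2=(\id\otimes\vartheta^{-1})\br_{\ovl p,p}^{-1}c_1$ therefore satisfies $L(\eta,\wtd I)^*c_2\Omega=S_{\wtd I}\eta$ for all $\wtd I$ and $\eta\in\mc H_{\ovl p}(I)$.

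By (E5), (E1) and (E2), $L(S_{\wtd I}\xi)=L(\xi)^*(c_1\otimes\id)$. Hence
\begin{align*}
\xi=S_{\wtd I}^2\xi=L(S_{\wtd I}\xi)^*c_2\Omega=(c_1^*\otimes\id)L(\xi)c_2\Omega=(c_1^*\otimes\id)(\id\otimes c_2)\xi.
\end{align*}
The same holds with $c_1,c_2$ exchanged. These are the conjugate equations for $\mc H_p$.
\end{proof}

\section{Non-local extensions}\label{sec:nonlocal}

\begin{df}
A \textbf{non-local extension} of $\mc A$ consists of a positive energy covariant module $\mc H_a$, an isometric morphism $\iota:\mc H_0\to\mc H_a$, and von Neumann algebras $\mc B(\wtd I)$ on $\mc H_a$ such that:\\
(a) $\pi_a(\mc A(I))\subset\mc B(\wtd I)\subset\pi_a(\mc A(I'))'$;\\
(b) $\mc B(\wtd I)\subset\mc B(\wtd J)$ if $\wtd I\subset\wtd J$, and $g\mc B(\wtd I)g^{-1}=\mc B(g\wtd I)$;\\
(c) $\iota\Omega$ is cyclic and separating for each $\mc B(\wtd I)$.\\
The clockwise dual net is $\mc B'(\wtd I')=\mc B(\wtd I)'$. We say that $\mc B$ has \textbf{unique vacuum} if $\mbb C\iota\Omega$ is the space of $G$-invariant vectors. If $\mc A$ is conformal and $\mc H_a$ has the canonical covariance, we call $\mc B$ \textbf{conformal}.
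\end{df}

The extensions of \cite[Sec. 4]{Gui21b} are examples, after normalizing $\iota$. By Lemma \ref{lm:inv}, unique vacuum for such an extension means $\Hom_{\mc A}(\mc H_0,\mc H_a)=\mbb C\iota$, i.e., that the $C^*$-Frobenius algebra is irreducible.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $T_{\wtd I}$ be the Tomita operator of $(\mc B(\wtd I),\iota\Omega)$. This family is covariant and isotonic. For $X\in\mc B(\wtd I)$, the vector $\xi=X\iota\Omega$ lies in $\mc H_a(I)$ and $Z(\xi)=X\iota$. So for $x\in\mc A(I)$,
\begin{align*}
T_{\wtd I}x\xi=X^*\iota x^*\Omega=Z(T_{\wtd I}\xi)x^*\Omega.
\end{align*}
Thus $(\mc H_a,T)$ is dualizing data for $\mc H_a$. Theorem \ref{thm:class} gives $D_{\wtd I}=h\Delta_I$, and the modular conjugation of $\mc B(\Sp)$ is $\Theta^{\mc B}=u\Theta$. Hence $\Theta^{\mc B}g\Theta^{\mc B}=\fk rg\fk r$. Tomita's theorem and covariance then give $\Theta^{\mc B}\mc B(\wtd I)\Theta^{\mc B}=\mc B'(\fk r\wtd I)$.
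\end{proof}

For a $C^*$-Frobenius algebra, $h$ is the operator $\epsilon^*\epsilon$ of \cite[Thm. 6.11]{Gui21b}. We now construct extensions with prescribed modular defect. The following theorem contains Theorem \ref{thm:C}(b).

\begin{thm}\label{thm:Fock}
Let $\mc H_i$ have positive energy, and let $h_0$ be positive, nonsingular and affiliated with $\End(\mc H_i)$. Set
\begin{align*}
\mc H_k=\mc H_i\oplus\mc H_{\ovl i},\qquad\mc H_a=\mc H_0\oplus\bigoplus_{n\geq1}\mc H_k^{\boxtimes n}.
\end{align*}
There is a non-local extension on $\mc H_a$ whose modular defect restricts to $h_0$ on $\mc H_i$. It has unique vacuum if $\mc H_i$ has no nonzero dualizable submodule.
\end{thm}

\begin{proof}
By Proposition \ref{pp:fusion}, $\mc H_a$ has positive energy. Let $\iota$ be the inclusion of $\mc H_0$. Let $h_k=h_0\oplus\ovl{h_0}^{\,-1}$, and let $u:\mc H_{\ovl k}\to\mc H_k$ be the flip. By Theorem \ref{thm:class}, $T_{\wtd I}=u\fk J_{\wtd I}(h_k\Delta_I)^{1/2}$ is dualizing data for $\mc H_k$, and $T_{\wtd I}^{-1}=T_{\wtd I}$ by our choice of $h_k$. By \eqref{eq:F}, the operators $T_{\wtd I}^*=F^T_{\wtd I'}$ also form dualizing data. Fix $\wtd I$ and write $T=T_{\wtd I}$. Then $\mc D=\mc D(T)\subset\mc H_k(I)$ is a $T$-invariant core for $T$, and $\mc D'=\mc D(F^T_{\wtd I'})\subset\mc H_k(I')$ is a $T^*$-invariant core for $T^*$.

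By (E5), the $L$ and $R$ operators of vectors of $\mc H_k$ are bounded on $\mc H_a$. They raise the degree by one, and their adjoints vanish on $\mc H_0$. For $\xi\in\mc D$ and $\eta\in\mc D'$, define
\begin{align*}
\Phi(\xi)=L(\xi,\wtd I)+L(T\xi,\wtd I)^*,\qquad\Psi(\eta)=R(\eta,\wtd I')+R(T^*\eta,\wtd I')^*.
\end{align*}
Then $\Phi(\xi)^*=\Phi(T\xi)$ and $\Psi(\eta)^*=\Psi(T^*\eta)$. Let $\mc B(\wtd I)$ be generated by $\mc A(I)$ and all $\Phi(\xi)$. Axioms (a) and (b) follow from (E1), (E6) and the properties of $T$.

We claim that $\Phi(\xi)$ commutes with $\Psi(\eta)$. By (E3), the commutator vanishes in degrees $n\geq1$, and on $\mc H_0$ it equals
\begin{align}
Z(T\xi,I)^*Z(\eta,I')-Z(T^*\eta,I')^*Z(\xi,I).\label{eq:comm}
\end{align}
Let $x\in\mc A(I)$ and $\xi_1=Z(\xi,I)x\Omega$. Formula \eqref{eq:lin} for the vector $T\xi$ gives $T(x^*T\xi)=\xi_1$. So $\xi_1\in\mc D$ and $T\xi_1=x^*T\xi$. Now \eqref{eq:cross} for $\xi_1$ gives
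\begin{align*}
Z(T\xi)^*Z(\eta)x\Omega=Z(T\xi)^*x\eta=Z(T\xi_1)^*\eta=Z(T^*\eta)^*\xi_1=Z(T^*\eta)^*Z(\xi)x\Omega.
\end{align*}
Hence \eqref{eq:comm} vanishes, which proves the claim.

The closure of $\mc B(\wtd I)\Omega$ contains $\mc H_0$. If it contains all degrees $\leq n$, then it contains $L(\xi)\zeta$ for all $\xi\in\mc D$ and all $\zeta$ of degree $n$, and hence all of degree $n+1$. So $\Omega$ is cyclic. In the same way, $\Omega$ is cyclic for the algebra generated by $\mc A(I')$ and all $\Psi(\eta)$, which commutes with $\mc B(\wtd I)$. This proves (c).

Let $T^{\mc B}$ be the Tomita operator of $\mc B(\wtd I)$. Since $\Phi(\xi)\Omega=\xi$ and $\Psi(\eta)\Omega=\eta$, we have $T\subset T^{\mc B}$ and $T^*\subset(T^{\mc B})^*$. Thus $h_k\Delta_I=T^*T\subset D_{\wtd I}$. Since $T^*T$ is self-adjoint on $\mc H_k$, the resolvents of these two operators agree on $\mc H_k$. Therefore $h$ restricts to $h_k$.

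Finally, suppose that $\mc H_i$ has no nonzero dualizable submodule. By Remark \ref{rem:rigid}, neither has $\mc H_{\ovl i}$. Proposition \ref{pp:mixing} shows that $\mc H_k\boxtimes\mc H_k^{\boxtimes(n-1)}$ has no nonzero invariant vector for $n\geq1$.
\end{proof}

\section{Dualizable submodules of non-local extensions}\label{sec:discrete}

In this section we prove Theorem \ref{thm:C}(a). Let $\mc B$ have unique vacuum. Fix $\wtd I$ and set $\mc N=\mc A(I)\subset\mc M=\mc B(\wtd I)$ and $\beta_t=\Ad\delta_I(t)$. By Haag duality, $E(X)=\iota^*X\iota$ is a conditional expectation $\mc M\to\mc N$. By Lemma \ref{lm:inv} and the separating property, $\mc M^\beta=\mbb C$.

It is convenient to use endomorphisms. Every nonzero dualizable covariant module is equivalent to a module $\mc H_\rho$ whose underlying space is $\mc H_0$, where $\rho$ is localized in a relatively compact subinterval of $I$. These $\rho$ restrict to endomorphisms of $\mc N$. They form a rigid $C^*$-tensor category with unit $1$, dimension $d$ and unitary braiding $\br$. Here $\rho\otimes\kappa=\rho\kappa$, $T\otimes\id=T$ and $\id_\rho\otimes T=\rho(T)$. This category is a full subcategory of $\End(\mc N)$ \cite[Thm. 2.3]{GL96}. We write $\tr$ for the normalized categorical trace and $\ptr$ for the normalized partial trace over the last tensor factor.

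Fix an irreducible $\rho$, and let
\begin{align*}
\gamma=(1\oplus\rho)(1\oplus\ovl\rho),\qquad d=d(\gamma).
\end{align*}
Let $\mc I$ be the set of classes of irreducible subobjects of the powers of $\gamma$. It is closed under conjugation, and it spans a fusion algebra $\mbb C[\mc I]$, which is commutative because of the braiding.

Our strategy is to build a trace on the relative commutants of the powers of $\gamma$ in $\mc M$, and to show by averaging over braids that it equals $\tr\circ E$. The averaging is of Hewitt-Savage type and rests on the following lemma.

\begin{lm}\label{lm:avg}
Let $T\in\Hom(\kappa\gamma,\lambda\gamma)$ with $\ptr(T)=0$. Set
\begin{align*}
T_j=\lambda(\br_{\gamma,\gamma^j})\,T\,\kappa(\br_{\gamma,\gamma^j})^*,\qquad T^{(n)}=\frac1n\sum_{j=0}^{n-1}T_j\in\Hom(\kappa\gamma^n,\lambda\gamma^n).
\end{align*}
Then $\tr(T^{(n)}T^{(n)*})=\tr(TT^*)/n$.
\end{lm}
\begin{proof}
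By naturality and the hexagon identity, $T_j=\br_{\lambda,\gamma^j}^*\gamma^j(T)\br_{\kappa,\gamma^j}$. So the partial trace of $T_j\in\Hom(\kappa\gamma^{j+1},\lambda\gamma^{j+1})$ is $0$. For $l<j$ we have $T_l\in\Hom(\kappa\gamma^j,\lambda\gamma^j)$, hence $\tr(T_jT_l^*)=\tr(\ptr(T_j)T_l^*)=0$. Also $\tr(T_jT_j^*)=\tr(TT^*)$.
\end{proof}

The next lemma is the amenability of unitarily braided categories, which goes back to Longo and Roberts \cite{LR97}. It follows quickly from Lemma \ref{lm:avg}, so we include a proof.

\begin{lm}\label{lm:amen}
The symmetric matrix $\Gamma_{\alpha,\alpha'}=\dim\Hom(\alpha',\gamma\alpha)$ satisfies $\|\Gamma\|\geq d$ on $\ell^2(\mc I)$.
\end{lm}
\begin{proof}
Let $a_n(\alpha)=\dim\Hom(\alpha,\gamma^n)$, and let $p^n_\alpha\in\End(\gamma^n)$ be the central projection of type $\alpha$. Then $\mu_n(\alpha)=a_n(\alpha)d(\alpha)/d^n$ is a probability measure on $\mc I$. Let $e\in\End(\gamma^2)$ be the Jones projection of the self-conjugate object $\gamma$. Both its normalized partial traces are $d^{-2}$. Set $q_{\alpha,\alpha'}=\gamma(p^n_\alpha)p^{n+1}_{\alpha'}$, and consider the probability measures
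\begin{align*}
P(\alpha,\alpha')&=\tr(q_{\alpha,\alpha'})=a_n(\alpha)\Gamma_{\alpha,\alpha'}d(\alpha')/d^{n+1},\\
Q(\alpha,\alpha')&=d^2\,\tr(q_{\alpha,\alpha'}e)=a_{n-1}(\alpha')\Gamma_{\alpha,\alpha'}d(\alpha)/d^n.
\end{align*}
For the last equality, use $p^{n+1}_{\alpha'}e=e\gamma^2(p^{n-1}_{\alpha'})$ and trace out the first factor.

Apply Lemma \ref{lm:avg} to $T=e-d^{-2}$ and $\kappa=\lambda=\gamma$. Any $f=\sum\pm q_{\alpha,\alpha'}$ has norm $1$ and commutes with $\gamma(\End(\gamma^n))$. So $|\tr(fT)|=|\tr(fT^{(n)})|\leq n^{-1/2}$, which shows that $\sum|P-Q|\leq d^2n^{-1/2}$. Consequently,
\begin{align*}
\frac{\|\Gamma\|}d\geq\frac1d\sum_{\alpha,\alpha'}\Gamma_{\alpha,\alpha'}\sqrt{\mu_n(\alpha)\mu_{n-1}(\alpha')}=\sum\sqrt{PQ}\geq\sum\min(P,Q)\to1.&\qedhere
\end{align*}
\end{proof}

We now bring in $\mc B$. Let $z_\kappa(t)\in\mc N$ be the unitary such that $\delta_I(t)$ acts on $\mc H_\kappa$ as $z_\kappa(t)\delta_I(t)$. Then $z_{\kappa\lambda}=\kappa(z_\lambda)z_\kappa$. Define
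\begin{align*}
\sM(\kappa,\lambda)=\{X\in\mc M:X\kappa(x)=\lambda(x)X\ \ (x\in\mc N),\quad Xz_\kappa(t)=z_\lambda(t)\beta_t(X)\ \ (t\in\mbb R)\}.
\end{align*}
These spaces form a $C^*$-category. We have
\begin{align*}
\Hom(\kappa,\lambda)\subset\sM(\kappa,\lambda)\subset\sM(\kappa\kappa',\lambda\kappa'),\qquad E(\sM(\kappa,\lambda))\subset\Hom(\kappa,\lambda),\qquad\sM(1,1)=\mbb C.
\end{align*}
So $\sM(1,\kappa)$ is a Hilbert space with inner product $V'^*V$. Let $m(\kappa)$ be its dimension. If $r\in\Hom(1,\kappa\ovl\kappa)$ and $\ovl r\in\Hom(1,\ovl\kappa\kappa)$ solve the conjugate equations, then
\begin{align}
\sM(\kappa,\lambda)\to\sM(1,\lambda\ovl\kappa),\qquad X\mapsto Xr\label{eq:Frob}
\end{align}
is a bijection with inverse $Y\mapsto\lambda(\ovl r^*)Y$.

\begin{lm}\label{lm:ratio}
We have $m(\kappa)\leq d(\kappa)$. For every $\alpha\in\mc I$, $m(\alpha\gamma^n)/m(\gamma^n)\to d(\alpha)$ as $n\to\infty$.
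\end{lm}
\begin{proof}
Choose $r,\ovl r$ standard. The antilinear map $C:\sM(1,\kappa)\to\sM(1,\ovl\kappa)$, $V\mapsto V^*r$, has inverse $V\mapsto V^*\ovl r$. For orthonormal $V_j$ we have $\sum\|CV_j\|^2=\sum r^*V_jV_j^*r\leq d(\kappa)$, and likewise for $C^{-1}$. So the identity $C^{-1}C$ has trace at most $d(\kappa)$. This proves the first claim. (Compare \cite[Sec. 3]{ILP98}.)

Extend $m$ linearly to $\mbb C[\mc I]$. By \eqref{eq:Frob}, for a finite family $\alpha_j\in\mc I$ the numbers $m(\alpha_j\ovl{\alpha_l})$ are the dimensions of the corners of the finite-dimensional $C^*$-algebra $\bigoplus_{j,l}\sM(\alpha_l,\alpha_j)$. They form the Gram matrix of the rank vectors of the diagonal projections. So $m$ is a positive functional. For $a\in\mbb C[\mc I]$ we have $m(a^*(\ovl\alpha\alpha)^na)\leq C_ad(\alpha)^{2n}$, so $\alpha$ has norm at most $d(\alpha)$ in the GNS representation. Hence $m=\int\chi\,d\nu(\chi)$ for a probability measure $\nu$ on the compact space of $*$-characters with $|\chi(\alpha)|\leq d(\alpha)$ for all $\alpha$.

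We have $0\leq\chi(\gamma)\leq d$. If $\chi(\gamma)=d$, then $\chi(\gamma^k)=d^k$ for all $k$, which forces $\chi$ to be the dimension character. Let $s$ be the maximum of $\chi(\gamma)$ on the support of $\nu$. If $\alpha\subset\gamma^k$, then
\begin{align*}
(\Gamma^{2n})_{\alpha,\alpha}\leq(\Gamma^{2n+2k})_{1,1}=\dim\Hom(1,\gamma^{2n+2k})\leq m(\gamma^{2n+2k})\leq s^{2n+2k}.
\end{align*}
So $\|\Gamma\|\leq s$, and $s=d$ by Lemma \ref{lm:amen}. The probability measures $\chi(\gamma)^nd\nu(\chi)/m(\gamma^n)$ therefore converge to the point mass at the dimension character.
\end{proof}

\begin{pp}\label{pp:trace}
If $V\in\sM(1,\rho)$ is an isometry, then $E(VV^*)=1/d(\rho)$.
\end{pp}
\begin{proof}
The algebra $\sM(\gamma^n,\gamma^n)$ acts on $\sM(1,\gamma^n)$ by left multiplication. Let $\varphi_n$ be the normalized trace of this action. The limit $\varphi$ of $\varphi_n$ along a free ultrafilter is a tracial state on $\bigcup_n\sM(\gamma^n,\gamma^n)$. If $p\in\End(\gamma^k)$ is a minimal projection of type $\alpha$, Lemma \ref{lm:ratio} gives
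\begin{align*}
\varphi_n(p)=m(\alpha\gamma^{n-k})/m(\gamma^n)\to d(\alpha)/d^k.
\end{align*}
So $\varphi=\tr$ on every $\End(\gamma^k)$.

We claim that $\varphi=\tr\circ E$ on $\sM(\gamma,\gamma)$. By \eqref{eq:Frob} and the irreducible decomposition of $\gamma\ovl\gamma$, this space is spanned by $\End(\gamma)$ and by products
\begin{align*}
X=TY,\qquad T\in\Hom(\alpha\gamma,\gamma),\quad Y\in\sM(1,\alpha),\quad\alpha\in\mc I\setminus\{1\}.
\end{align*}
For such $X$ we have $E(X)=TE(Y)=0$, because $\Hom(1,\alpha)=0$. Similarly $\ptr(T)=0$. In the notation of Lemma \ref{lm:avg}, $\br_{\gamma,\gamma^j}X\br_{\gamma,\gamma^j}^*=T_jY$. Since $\varphi$ is tracial,
\begin{align*}
|\varphi(X)|^2=|\varphi(T^{(n)}Y)|^2\leq\|Y\|^2\varphi(T^{(n)}T^{(n)*})=\|Y\|^2\tr(TT^*)/n
\end{align*}
for all $n$. So $\varphi(X)=0$, and the claim follows.

Choose an isometry $v\in\Hom(\rho,\gamma)$ and let $X=vVV^*v^*$. On $\sM(1,\gamma^n)$, $X$ is the projection onto $vV\sM(1,\gamma^{n-1})$. Hence $\varphi(X)=\lim m(\gamma^{n-1})/m(\gamma^n)=1/d$. On the other hand, $E(VV^*)\in\End(\rho)$ is a scalar, and $\tr(E(X))=E(VV^*)d(\rho)/d$.
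\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
Suppose that $h\neq1$ on some dualizable submodule. Composing an embedding of an irreducible summand with a spectral projection of $h$, we find an irreducible $\rho$ and a nonzero morphism $W:\mc H_\rho\to\mc H_a$ whose range lies in the spectral subspace of $h$ for a compact subset of $(0,1)$ or of $(1,\infty)$. The scalars $W^*hW$ and $W^*W$ are then different. We show that they are equal.

The vector $\Omega\in\mc H_\rho$ lies in $\mc H_\rho(I)$, and $Z(\Omega,I)$ is unitary. By (E2) and (E5), $L(\Omega,\wtd I)$ is unitary too. So Remark \ref{rem:rigid} gives $\|\Delta_I^{1/2}\Omega\|^2=\|\coev\,\Omega\|^2=d(\rho)$ in $\mc H_\rho$. Therefore $\xi=W\Omega$ lies in $\Dom(D_{\wtd I}^{1/2})$, and
\begin{align}
\|D_{\wtd I}^{1/2}\xi\|^2=d(\rho)\,W^*hW.\label{eq:norm}
\end{align}
In particular, the map $Y\iota\Omega\mapsto Y\xi$ ($Y\in\mc M'$) is closable \cite[Prop. 7.1]{Gui21b}. Its closure $\scr L$ is affiliated with $\mc M$. Taking $Y\in\mc A(I')$ and using closedness, we get $\scr L\iota=W$. Thus $\mc M'\iota\mc H_0$ spans a core for $\scr L$, and $\scr LY\iota\zeta=YW\zeta$.

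This core is invariant under $\mc N$ and $\delta_I$. Since $W$ is a morphism, the last formula gives
\begin{align*}
x\scr L=\scr L\rho(x)\quad(x\in\mc N\text{ unitary}),\qquad\delta_I(t)\scr L\delta_I(-t)=\scr Lz_\rho(t).
\end{align*}
So $\scr L\scr L^*$ is affiliated with $\mc M^\beta=\mbb C$, and $\scr L$ is bounded. After rescaling $W$, the operator $V=\scr L^*$ is an isometry in $\sM(1,\rho)$, and $W=V^*\iota$. The left hand side of \eqref{eq:norm} is now $\|V\iota\Omega\|^2=1$. Hence, by Proposition \ref{pp:trace},
\begin{align*}
W^*hW=1/d(\rho)=E(VV^*)=W^*W.&\qedhere
\end{align*}
\end{proof}

\section{Complete rationality}\label{sec:rational}

In this section $\mc A$ is conformal, and all modules carry the canonical covariance. The conjugate of such a module again has the canonical covariance, by its characterization in Section \ref{sec:back}. Thus the extensions of Theorem \ref{thm:Fock} are conformal. We use three known results.
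\begin{itemize}
\item If $\mc A$ is completely rational, every module is a direct sum of irreducible dualizable ones \cite{KLM01}.
\item $\mc A$ has the split property \cite{MTW18}.
\item If $\mc A$ is split and all irreducible modules are dualizable, then either $\mc A$ is completely rational or it has uncountably many inequivalent irreducible modules \cite{LX04}.
\end{itemize}

\begin{lm}\label{lm:diffuse}
If $\mc A$ has uncountably many inequivalent irreducible modules, then it has a nonzero (separable) module with no irreducible submodule.
\end{lm}
\begin{proof}
Let $\mc J_{\mbb Q}$ be the set of intervals whose endpoints are roots of unity. A module is determined by its restrictions to these intervals. Since the $\mc A(I)$ are type III factors, every nonzero module is equivalent to a module $\pi^w$ on $\mc H_0$ with $\pi^w_I=\Ad\,w_I$. Here $w$ ranges over the Polish space
\begin{align*}
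\mc X=\{w\in\mc U(\mc H_0)^{\mc J_{\mbb Q}}:w_J^*w_I\in\mc A(I)'\text{ whenever }I\subset J\}.
\end{align*}
The triples $(f,w,w')$ such that $f$ is a contraction intertwining $\pi^w$ and $\pi^{w'}$ form a closed set, where the contractions carry the compact weak topology. The conditions $f\neq0$ and $f\notin\mbb C$ are countable unions of closed conditions on matrix coefficients. Projecting along the compact factor, we see that the irreducible $w$ form a $G_\delta$ subset of $\mc X$, on which equivalence is an $F_\sigma$ relation. By Silver's theorem \cite{Sil80}, a Borel equivalence relation on a Polish space with uncountably many classes admits a Cantor set of mutually inequivalent points. Let $C$ be such a set, and let $\nu$ be an atomless probability measure on $C$. Then $\int_C^\oplus\pi^w\,d\nu(w)$ is a module on $L^2(C,\nu;\mc H_0)$.

Suppose that $V$ embeds an irreducible module $\mc H_i$ into it isometrically. For $f\in L^\infty(\nu)$, the operator $V^*fV$ is a scalar, so it equals $\int fk\,d\nu$ for a probability density $k$. Thus $\bk{(V\xi)(w)|(V\eta)(w)}=k(w)\bk{\xi|\eta}$ almost everywhere. Using an orthonormal basis of $\mc H_i$, we obtain operators $V_w$ with $V_w^*V_w=k(w)$ and $(V\xi)(w)=V_w\xi$ almost everywhere. For almost every $w$, $V_w$ intertwines countable dense subsets of all $\mc A(I)$, $I\in\mc J_{\mbb Q}$. So $\pi^w\simeq\pi_i$ on a set of positive measure. But this set has at most one point.
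\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $\mc A$ is completely rational, then $\mc H_a$ is a direct sum of dualizable modules, and Theorem \ref{thm:C}(a) applies.

Suppose that $\mc A$ is not completely rational. Then either some irreducible module is not dualizable, or Lemma \ref{lm:diffuse} applies. In both cases there is a nonzero module $\mc H_i$ with no nonzero dualizable submodule. Theorem \ref{thm:Fock} with $h_0=2$ gives a conformal non-local extension with unique vacuum and $h\neq1$.
\end{proof}

\begin{rem}
Suppose in addition that $\mc A$ is strongly additive, and let $\mc B$ be conformal with unique vacuum. If $X\in\mc A(I)'\cap\mc B(\wtd I)$, then $X\iota$ intertwines $\mc A(I)$ and $\mc A(I')$. So it is a morphism, and $X$ is a scalar. The $U(1)$-current net, for example, therefore has extensions without the B-W property for which $\mc A(I)\subset\mc B(\wtd I)$ is an irreducible inclusion of factors with a vacuum-preserving conditional expectation. By Theorem \ref{thm:C}(a), none of them is of discrete type. Without strong additivity, we claim only uniqueness of the vacuum for our examples, and not triviality of the relative commutant.
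\end{rem}

\end{document}
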